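\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bi}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
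\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\cip}{\stackrel{\P}{\longrightarrow}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\large\bf An elementary proof of the logarithmic law\\ for large sample correlation matrices}\\[0.4cm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Let $\hat\bR$ be the sample correlation matrix of $n$ observations of $\by=\bSigma^{1/2}\bx$, where $\bx$ has $p$ i.i.d.\ centered entries with finite fourth moment and the correlation matrix $\bR$ of $\by$ has bounded spectral norm. We give a short proof of the central limit theorem (CLT) of Parolya, Heiny and Kurowicka for $\log\det\hat\bR$ when $p\le n$ and $p/n\to\gamma\in(0,1]$. One argument covers the whole range, including $p=n$, and no result from random matrix theory is used. The main step is a one-step recursion for the diagonal entries of the Gram--Schmidt projections. The proof also yields the correction to the mean and variance that is needed when $\diag(\bSigma)^{-1/2}\bSigma^{1/2}$ differs from $\bR^{1/2}$. For data centered by the sample mean, it gives the CLT without any condition on the speed at which $p/n$ tends to one.
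\end{abstract}

\noindent AMS 2020 subject classifications: 60B20, 60F05, 60G42, 62H10\\
{\it Keywords}: sample correlation matrix, log determinant, method of perpendiculars, martingale CLT.

\section{Introduction}

The determinant of a sample correlation matrix is the squared volume spanned by the normalized rows of the data matrix. For normal data it is also the basis of the likelihood ratio test of independence. The Gaussian fluctuation of the logarithm of such a volume is called a logarithmic law. For square matrices with independent entries, \citet{girko} proposed to prove it by writing the volume as a product of perpendiculars and applying the martingale CLT. \citet{nv} completed this program for subexponential entries and \citet{bpz} for entries with bounded fourth moments. \citet{whp} treated nearly square matrices, and \citet{lssx} recently obtained sharp moment conditions and rates in the square case.

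For the sample correlation matrix $\hat\bR$ of a population with correlation matrix $\bR=\bI$, the logarithmic law was proved by \citet{jy} for normal data and by \citet{gao} under four moments. Heavier tails were treated by \citet{hp} and \citet{llxz}. For $\bR\neq\bI$ and normal data we refer to \citet{jiang} and to \citet{zhao}, who allows every positive definite $\bR$. General linear spectral statistics of $\hat\bR$ were studied by \citet{yzz}.

Our subject is the theorem of \citet{phk}, which allows non-normal data, $\bR\ne\bI$ and $p/n\to\gamma\in(0,1]$ at the same time. Its proof has two branches. For $\gamma<1$ it combines the CLTs for linear spectral statistics of \citet{bs} and \citet{ny} with a separate covariance computation. For $\gamma=1$ it quotes \citet{whp}. The route of \citet{bpz} and \citet{whp} in turn needs a lower bound on the smallest singular value, resolvent estimates for the diagonals of projection matrices, and a replacement of the last rows by Gaussian ones.

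In this paper we prove the theorem without any of these tools. We quote only Burkholder's inequality, the Berry--Esseen inequality and the martingale CLT. Two observations make this possible. First, the diagonal of the Gram--Schmidt projection can be followed from one row to the next. A few lines show that it stays nearly constant down to rank one (Lemma~\ref{lem:key}). This estimate identifies the fourth moment terms and also controls the last perpendiculars. Second, the linear part of the normalization by the sample variances is a martingale in the same row filtration as the perpendiculars. Hence no joint CLT is needed.

The framework is borrowed. The perpendiculars and their second order expansion come from \citet{girko}, \citet{nv} and \citet{bpz}. The separation and expansion of the sample variances come from \citet{phk}. Applying the Berry--Esseen inequality to a delocalized normal vector is an idea found in \citet{tv} and \citet{nv}. Bounds on the diagonals of the projections were obtained by resolvent methods in \citet{bpz}, \citet{whp} and \citet{llxz}. We know no earlier source for the recursion in Lemma~\ref{lem:key}, but we have not compared it with the auxiliary estimates of \citet{lssx}.

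Section~\ref{sec:main} states the results and Section~\ref{sec:app} gives an application. Section~\ref{sec:proofs} contains the proofs. The three classical theorems and three elementary lemmas used there are collected in Section~\ref{sec:aux}.

\section{Logarithmic law of the sample correlation matrix}\label{sec:main}

Let $\bX=(x_{ij})=(\bx_1,\ldots,\bx_n)$ be a $p\times n$ matrix of independent copies of a real random variable $x$, and let $\bSigma^{1/2}$ be a deterministic invertible $p\times p$ matrix. The observations are $\by_j=\bSigma^{1/2}\bx_j$. Put $\bSigma=\bSigma^{1/2}(\bSigma^{1/2})^\top$ and
\[
\bS=\frac1n\sum_{j=1}^n\by_j\by_j^\top,\qquad
\hat\bR=\diag(\bS)^{-1/2}\,\bS\,\diag(\bS)^{-1/2}.
\]
The population enters through the matrices
\[
\bA=(a_{ik})=\diag(\bSigma)^{-1/2}\bSigma^{1/2},\qquad \bR=\bA\bA^\top,\qquad \bB=(b_{kl})=\bA^\top\bA .
\]
Here $\bR$ is the population correlation matrix, the rows $\ba_1^\top,\ldots,\ba_p^\top$ of $\bA$ are unit vectors, and $\bB$ has the same eigenvalues as $\bR$. We set
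\[
\kappa=\E x^4-3,\qquad C_{\bA}=\frac1p\sum_{i,k=1}^p a_{ik}^4,\qquad D_{\bA}=\frac1p\sum_{k=1}^p(b_{kk}-1)^2 .
\]
The dimension $p$ and all matrices depend on $n$, the law of $x$ does not, and limits are taken as $n\to\infty$. We write $\norm{\cdot}$ for the Euclidean and spectral norms and $\norm{\cdot}_F$ for the Frobenius norm. If $\hat\bR$ is singular or undefined we put $\log\det\hat\bR=-\infty$. The proof shows that this has probability tending to zero.

\begin{theorem}[Non-centered case]\label{thm:main}
Suppose that $\E x=0$, $\E x^2=1$, $\E x^4<\infty$ and $\sup_n\norm{\bR}<\infty$. Let $p\le n$ and $p/n\to\gamma\in(0,1]$. Define
\begin{align*}
\mu_n&=\log\det\bR+\Big(p-n+\frac12\Big)\log\Big(1-\frac{p-1}{n}\Big)-(p-1)+\frac pn+\frac{\kappa p}{2n}(C_{\bA}-1),\\
\sigma_n^2&=-2\log\Big(1-\frac{p-1}{n}\Big)-\frac{2p}{n}+\frac2n\tr(\bR-\bI)^2+\frac{\kappa p}{n}D_{\bA}.
\end{align*}
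Then
\[
\frac{\log\det\hat\bR-\mu_n}{\sigma_n}\cid\mathcal N(0,1).
\]
\end{theorem}

Let $\hat\bR_c$ be defined like $\hat\bR$, with $\by_j-\bar\by$ in place of $\by_j$, where $\bar\by$ is the sample mean.

\begin{theorem}[Centered case]\label{thm:cent}
In addition to the assumptions of Theorem~\ref{thm:main}, let $p<n$. Let $\tilde\mu_n$ be given by the formula for $\mu_n$ with $n-1$ in place of $n$, keeping $p$ and $\bA$. Then $(\log\det\hat\bR_c-\tilde\mu_n)/\sigma_n\cid\mathcal N(0,1)$.
\end{theorem}

\begin{remark}\label{rem:compare}
We relate these statements to Theorems~2.1 and~2.2 of \citet{phk}, referring throughout to the arXiv version of March 2021.

(1) The proof given there identifies $\bA$ with the symmetric root $\bR^{1/2}$. This is legitimate for standardized data, $\bSigma^{1/2}=\bR^{1/2}$, and for any rescaling of their coordinates. If $\bA=\bR^{1/2}$, then $\bB=\bR$, so that $D_{\bA}=0$, and $C_{\bA}=p^{-1}\norm{\bR^{1/2}\circ\bR^{1/2}}_F^2$, where $\circ$ is the Hadamard product. Theorem~\ref{thm:main} is then exactly their theorem. It also gives their statement for every $\bA$ if $\kappa=0$, and for every $\bA$ if $\gamma=1$, since then $\sigma_n\to\infty$ while $C_{\bA}$ and $D_{\bA}$ stay bounded.

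(2) In the remaining case the formulas have to be written in terms of $\bA$, as above. For example, let $p$ be even and let $\bSigma^{1/2}$ be block diagonal with blocks $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. Then $\norm{\bR}\le2$ and the $b_{kk}$ alternate between $7/10$ and $13/10$, so $D_{\bA}=9/100$. If $\gamma<1$ and $\kappa\ne0$, then $\sigma_n^2$ has a finite positive limit, which changes when the term with $D_{\bA}$ is omitted. By Theorem~\ref{thm:main}, the limit law is not $\mathcal N(0,1)$ without that term, whatever the centering.

(3) For $\gamma=1$, their result in the centered case assumes $p/n=1+O(n^{-1/12})$. Theorem~\ref{thm:cent} has no such condition. Neither of our theorems needs the uniform lower bound on the eigenvalues of $\bR$ that was added in the journal version.
\end{remark}

\section{Application: testing uncorrelatedness}\label{sec:app}

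Let $\bSigma^{1/2}$ be the positive definite root of $\bSigma$, so that the hypothesis $\bR=\bI$ means $\bA=\bI$. Denote by $\tilde\mu_{n,0}$ and $\sigma_{n,0}$ the values of $\tilde\mu_n$ and $\sigma_n$ at $\bA=\bI$. They do not involve $\kappa$. Consider the test that rejects when $(\log\det\hat\bR_c-\tilde\mu_{n,0})/\sigma_{n,0}$ falls below the $\alpha$-quantile of $\mathcal N(0,1)$. By Theorem~\ref{thm:cent} it has asymptotic level $\alpha$ for all $p<n$ with $p/n\to\gamma\in(0,1]$.

Under alternatives with bounded $\norm{\bR}$ we have $\tilde\mu_n-\tilde\mu_{n,0}=\log\det\bR+O(1)$ and $\sigma_n=O(\sigma_{n,0})$. In terms of the eigenvalues $\lambda_i$ of $\bR$,
\[
-\log\det\bR=\sum_{i=1}^p(\lambda_i-1-\log\lambda_i)\ge\frac{\tr(\bR-\bI)^2}{2\norm{\bR}^2}.
\]
Hence the power tends to one whenever $\tr(\bR-\bI)^2/\sigma_{n,0}\to\infty$.

\section*{Conclusions}

The logarithmic law for $\hat\bR$ follows from one martingale over the rows of $\bX$ and one second moment estimate for the Gram--Schmidt projections. The ratio $\gamma=1$ needs only the additional fact that each of the last few perpendiculars has a logarithm that is bounded in probability. Centering the data amounts to starting the orthogonalization with the constant vector.

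\section{Proofs of the main results}\label{sec:proofs}

The letter $K$ denotes constants that depend only on the law of $x$ and on $\sup_n\norm{\bR}$, and $K_\eps$ may also depend on $\eps$. Their values may change from line to line. Remainders are measured by the function
\begin{equation}\label{eq:phi}
\phi(u)=\min(u^2,|u|^3),\qquad\text{which satisfies}\qquad \phi(u+v)\le 8\phi(u)+8\phi(v).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $X_1,\ldots,X_p\in\mathbb R^n$ be the rows of $\bX$, written as column vectors. Let $\cF_k=\sigma(X_1,\ldots,X_k)$, $\E_k=\E(\,\cdot\mid\cF_k)$ and $m_k=n-k+1$. The Gram--Schmidt projections are
\[
\bP_1=\bI,\qquad \bP_{k+1}=\bP_k-\bv_k\bv_k^\top,\qquad \bv_k=\frac{\bP_kX_k}{\norm{\bP_kX_k}} .
\]
If $\bP_kX_k=0$, we take for $\bv_k$ the first nonzero column of $\bP_k$, normalized. Thus $\bP_k$ is always an $\cF_{k-1}$-measurable orthogonal projection of rank $m_k$. Moreover, $\det(\bX\bX^\top)=\prod_k\norm{\bP_kX_k}^2$, where both sides vanish if the rows are linearly dependent. Put
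\[
U_k=\frac{\norm{\bP_kX_k}^2}{m_k}-1,\qquad T_i=\frac1n\sum_{j=1}^n(\ba_i^\top\bx_j)^2-1 .
\]
Rescaling the coordinates of $\by$ does not change $\hat\bR$. So $\hat\bR$ is the correlation matrix obtained from $n^{-1}\bA\bX\bX^\top\bA^\top$, whose diagonal entries are $1+T_i$. Whenever all $1+U_k$ are positive, it follows that
\begin{equation}\label{eq:decomp}
\log\det\hat\bR=\log\det\bR+\sum_{k=1}^p\log\frac{m_k}{n}+\sum_{k=1}^p\log(1+U_k)-\sum_{i=1}^p\log(1+T_i).
\end{equation}
We will prove the following three statements:
\begin{gather}
\sum_{k=1}^p\log(1+U_k)=\sum_{k=1}^pU_k-\sum_{k=1}^p\frac1{m_k}-\frac{\kappa p}{2n}+o_\P(\sigma_n),\label{eq:U}\\
\sum_{i=1}^p\log(1+T_i)=\sum_{i=1}^pT_i-\frac pn-\frac{\kappa p}{2n}C_{\bA}+o_\P(1),\label{eq:T}\\
\frac1{\sigma_n}\Big(\sum_{k=1}^pU_k-\sum_{i=1}^pT_i\Big)\cid\mathcal N(0,1).\label{eq:clt}
\end{gather}
The first one includes the claim that all $1+U_k$ are positive with probability tending to one.

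Since $\kappa\ge-2$ and $pD_{\bA}\le\tr(\bB-\bI)^2=\tr(\bR-\bI)^2$, the last two terms of $\sigma_n^2$ have a nonnegative sum. Therefore
\begin{equation}\label{eq:dich}
\liminf\sigma_n>0,\qquad m_p\to\infty\ \text{ if }\gamma<1,\qquad \sigma_n\to\infty\ \text{ if }\gamma=1 .
\end{equation}
In particular, $1/m_p$ is both $o(\sigma_n)$ and $o(\sigma_n^2)$. The trapezoidal rule on $[m_p,n]$ gives
\begin{equation}\label{eq:sums}
\begin{split}
\sum_{k=1}^p\frac1{m_k}&=-\log\Big(1-\frac{p-1}n\Big)+O(1/m_p),\\
\sum_{k=1}^p\log\frac{m_k}n&=\Big(p-n-\frac12\Big)\log\Big(1-\frac{p-1}n\Big)-(p-1)+O(1/m_p).
\end{split}
\end{equation}
Inserting \eqref{eq:U}, \eqref{eq:T} and \eqref{eq:sums} into \eqref{eq:decomp}, we get
\[
\log\det\hat\bR-\mu_n=\sum_{k=1}^pU_k-\sum_{i=1}^pT_i+o_\P(\sigma_n),
\]
and the theorem follows from \eqref{eq:clt}. It remains to prove \eqref{eq:U}--\eqref{eq:clt}.

\subsubsection{The diagonal of the projections}

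Since $\tr\bP_k=m_k$, we may write
\[
d_k:=\sum_{j=1}^n\Big(\frac{(\bP_k)_{jj}}{m_k}\Big)^2=\frac1n+\delta_k,\qquad
\delta_k:=\sum_{j=1}^n\Big(\frac{(\bP_k)_{jj}}{m_k}-\frac1n\Big)^2 .
\]

\begin{lemma}\label{lem:key}
For $1\le k\le p$ we have $\E\delta_k\le K/(n\,m_k)$. In particular, $\E d_k\le K/n$ and $\sum_k\E\delta_k\to0$.
\end{lemma}

\begin{proof}
Fix $k<p$, so that $m=m_k\ge2$, and fix a coordinate $j$. We claim that
\begin{equation}\label{eq:rec}
\E_{k-1}\big[(\bP_{k+1})_{jj}^2\big]\le\Big(1-\frac2m+\frac K{m^2}\Big)(\bP_k)_{jj}^2 .
\end{equation}
If $(\bP_k)_{jj}=0$, both sides vanish. Otherwise $\bu=\bP_k\be_j/(\bP_k)_{jj}^{1/2}$ is an $\cF_{k-1}$-measurable unit vector in the range of $\bP_k$, where $\be_j$ is the $j$th basis vector. Put $\zeta=\bu^\top X_k$ and $\tau=(\bu^\top\bv_k)^2\in[0,1]$. From $\bP_k\bv_k=\bv_k$ and $\bP_kX_k=\norm{\bP_kX_k}\bv_k$ we obtain
\[
(\bP_{k+1})_{jj}=(1-\tau)(\bP_k)_{jj},\qquad \frac{\zeta^2}m=\tau(1+U_k).
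\]
To avoid dividing by $1+U_k$, we multiply by the positive part $(1-U_k)_+$, which is at most $2$. As $(1+U_k)(1-U_k)_+\le1$, this gives
\[
0\le\tau_0:=\frac{\zeta^2}m(1-U_k)_+\le\tau\le1,
\]
and hence
\[
(1-\tau)^2\le(1-\tau_0)^2\le1-\frac2m\zeta^2(1-U_k)+\frac4{m^2}\zeta^4 .
\]
By Lemma~\ref{lem:mom}, $\E_{k-1}\zeta^2=1$, $\E_{k-1}\zeta^4\le K$ and
\[
\E_{k-1}[\zeta^2U_k]=\frac1m\Big(2+\kappa\sum_{i=1}^nu_i^2(\bP_k)_{ii}\Big)\le\frac{2+|\kappa|}m .
\]
This proves \eqref{eq:rec}.

Since $m\ge2$, the factor in \eqref{eq:rec} is at most $(1-1/m)^2(1+4K/m^2)$. Summing over $j$ and dividing by $(m-1)^2$, we find $\E d_{k+1}\le(1+K/m_k^2)\,\E d_k$. As $d_1=1/n$, iteration yields
\[
n\,\E d_k\le\exp\Big(K\sum_{m>m_k}\frac1{m^2}\Big)\le e^{K/m_k}\le1+\frac{e^K}{m_k}.\qedhere
\]
\end{proof}

\subsubsection{Proof of \eqref{eq:U}}

Lemma~\ref{lem:mom} gives $\E_{k-1}U_k^2=2/m_k+\kappa/n+\kappa\delta_k$. In view of Lemma~\ref{lem:key}, it suffices to show that
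\[
\sum_{k=1}^p\rho_k=o_\P(\sigma_n),\qquad\text{where}\quad \rho_k=\log(1+U_k)-U_k+\tfrac12\E_{k-1}U_k^2 .
\]

We begin with the last rows and claim that, for each fixed $\ell$,
\begin{equation}\label{eq:last}
\sum_{k:\,m_k\le\ell}\rho_k=o_\P(\sigma_n).
\end{equation}
If $\gamma<1$, the sum is eventually empty. If $\gamma=1$, then $\sigma_n\to\infty$, and it is enough that each of the at most $\ell$ terms be bounded in probability. As $\E U_k^2\le K$, we only have to keep $\norm{\bP_kX_k}$ away from zero. Let $\bu$ be the first nonzero column of $\bP_k$, normalized. Then $\norm{\bP_kX_k}\ge|\bu^\top X_k|$ and $u_j^2=(\bu^\top\bP_k\be_j)^2\le(\bP_k)_{jj}$, so that
\[
\sum_j|u_j|^3\le\Big(\sum_ju_j^4\Big)^{1/2}\le m_k\sqrt{d_k}.
\]
The Berry--Esseen inequality, applied conditionally on $\cF_{k-1}$, and Lemma~\ref{lem:key} give
\[
\P\big(\norm{\bP_kX_k}\le t\big)\le t+Km_k\,\E\sqrt{d_k}\le t+K\ell\, n^{-1/2},\qquad t>0 .
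\]
This proves \eqref{eq:last}. By a diagonal argument, \eqref{eq:last} remains true for some sequence $\ell=\ell_n\to\infty$.

For the other rows we apply Lemma~\ref{lem:phi} conditionally on $\cF_{k-1}$, with $\bM=\bP_k/m_k$. For every $\eps>0$,
\[
\sum_{k:\,m_k>\ell_n}\E\phi(U_k)\le\sum_{k:\,m_k>\ell_n}\big(K_\eps m_k^{-3/2}+\eps\,\E d_k\big)\le K_\eps\ell_n^{-1/2}+K\eps .
\]
So the left side tends to zero, and the two parts of Lemma~\ref{lem:taylor} give $\sum_{k:\,m_k>\ell_n}\rho_k\cip0$. \qed

\subsubsection{Proof of \eqref{eq:T}}\label{sec:T}

Put $Y_{ij}=(\ba_i^\top\bx_j)^2-1$, so that $T_i=n^{-1}\sum_jY_{ij}$. Both $Y_{ij}/\sqrt n$ and $T_i$ are centered quadratic forms in the entries of $\bX$. The matrix of the first is $\ba_i\ba_i^\top/\sqrt n$, and that of the second is block diagonal with $n$ blocks $\ba_i\ba_i^\top/n$. Each has squared Frobenius norm $1/n$. Hence, by Lemma~\ref{lem:phi},
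\begin{equation}\label{eq:small}
\E\phi(Y_{ij}/\sqrt n)=o(1/n),\qquad \E\phi(T_i)=o(1/n),\qquad\text{uniformly in }i,j.
\end{equation}
Lemma~\ref{lem:taylor}(b) now gives $\sum_i\log(1+T_i)=\sum_iT_i-\frac12\sum_iT_i^2+o_\P(1)$. We have
\begin{equation}\label{eq:T2}
\sum_{i=1}^pT_i^2=\frac1n\sum_{i=1}^p\sum_{j=1}^n\frac{Y_{ij}^2}n+\frac2{n^2}\sum_{j<j'}\sum_{i=1}^pY_{ij}Y_{ij'} ,
\end{equation}
and, by Lemma~\ref{lem:mom},
\[
\Gamma_{ih}:=\E[Y_{i1}Y_{h1}]=2R_{ih}^2+\kappa\sum_{k=1}^pa_{ik}^2a_{hk}^2 .
\]
By \eqref{eq:small} and Lemma~\ref{lem:taylor}(a), $\E|\sum_jY_{ij}^2/n-\Gamma_{ii}|\to0$ uniformly in $i$. The first term in \eqref{eq:T2} therefore equals
\[
\frac1n\sum_i\Gamma_{ii}+o_\P(1)=\frac pn(2+\kappa C_{\bA})+o_\P(1).
\]
In the second term, the summands for different pairs $j<j'$ are orthogonal, and each has second moment $\sum_{i,h}\Gamma_{ih}^2$. Since $|\Gamma_{ih}|\le K$,
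\[
\sum_{i,h}\Gamma_{ih}^2\le K\sum_{i,h}|\Gamma_{ih}|\le K\Big(2\tr\bR^2+|\kappa|\sum_kb_{kk}^2\Big)\le Kn .
\]
Thus the second term has second moment $O(1/n)$, and \eqref{eq:T} follows. \qed

\subsubsection{Proof of \eqref{eq:clt}}

Since $\tr\bB=p$, we have $\sum_iT_i=n^{-1}\sum_{k,l}b_{kl}X_k^\top X_l-\sum_kb_{kk}$. Grouping the terms by the larger row index gives $\sum_kU_k-\sum_iT_i=\sum_k\Delta_k$, where
\[
\Delta_k=X_k^\top\bM_kX_k-\tr\bM_k-\bw_k^\top X_k,\qquad
\bM_k=\frac{\bP_k}{m_k}-\frac{b_{kk}}n\bI,\qquad
\bw_k=\frac2n\sum_{l<k}b_{kl}X_l .
\]
As $\bM_k$ and $\bw_k$ are $\cF_{k-1}$-measurable, the $\Delta_k$ are martingale differences. With $\beta_k=1-b_{kk}$, which is bounded, we have
\begin{equation}\label{eq:M}
\norm{\bM_k}_F^2=\frac1{m_k}-\frac1n+\frac{\beta_k^2}n,\qquad \sum_j(\bM_k)_{jj}^2=\delta_k+\frac{\beta_k^2}n .
\end{equation}
The coordinates $w_{kj}$ of $\bw_k$ are i.i.d.\ and centered. Their fourth moment is at most $Kn^{-4}$, by Lemma~\ref{lem:mom} and $\sum_lb_{kl}^2\le\norm{\bR}^2$. Consequently,
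\begin{equation}\label{eq:w}
\E\Big(\sum_jw_{kj}\Big)^2=\E\norm{\bw_k}^2=\frac4n\sum_{l<k}b_{kl}^2\le\frac Kn,\qquad \Var\norm{\bw_k}^2\le\frac K{n^3}.
\end{equation}

We first compute the conditional variance. By Lemma~\ref{lem:mom} and \eqref{eq:M},
\[
\E_{k-1}\Delta_k^2=\frac2{m_k}-\frac2n+\frac{(2+\kappa)\beta_k^2}n+\kappa\delta_k+\norm{\bw_k}^2-2\theta_k\,\E x^3,
\]
where
\[
\theta_k=\sum_j(\bM_k)_{jj}w_{kj}=\sum_j\Big(\frac{(\bP_k)_{jj}}{m_k}-\frac1n\Big)w_{kj}+\frac{\beta_k}n\sum_jw_{kj}.
\]
The Cauchy--Schwarz inequality, Lemma~\ref{lem:key} and \eqref{eq:w} give $\E|\theta_k|\le K/(n\sqrt{m_k})$. Hence the sums over $k$ of $\theta_k$, of $\delta_k$ and of $\norm{\bw_k}^2-\E\norm{\bw_k}^2$ all tend to zero in $L^1$. Using $\sum_k\beta_k^2+2\sum_{l<k}b_{kl}^2=\tr(\bB-\bI)^2=\tr(\bR-\bI)^2$, we obtain
\[
\sum_{k=1}^p\E_{k-1}\Delta_k^2=\sum_{k=1}^p\frac2{m_k}-\frac{2p}n+\frac2n\tr(\bR-\bI)^2+\frac{\kappa p}nD_{\bA}+o_\P(1).
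\]
By \eqref{eq:dich} and \eqref{eq:sums}, the right side is $\sigma_n^2(1+o_\P(1))$.

It remains to check the Lindeberg condition. By Lemma~\ref{lem:mom} and \eqref{eq:w},
\[
\E|\bw_k^\top X_k|^3\le K\big(\E\norm{\bw_k}^4\big)^{3/4}\le Kn^{-3/2}.
\]
Together with \eqref{eq:phi}, \eqref{eq:M} and Lemmas~\ref{lem:key} and~\ref{lem:phi}, this gives for every $\eps>0$
\[
\sum_{k=1}^p\E\phi(\Delta_k)\le\sum_{k=1}^p\Big(K_\eps m_k^{-3/2}+\frac{K\eps}n\Big)\le K_\eps m_p^{-1/2}+K\eps .
\]
The left side is thus bounded, and it tends to zero if $\gamma<1$. By \eqref{eq:dich} it is $o(\sigma_n^2)$ in both cases. For $\eta>0$ we have $u^2\le\phi(u)/\min(1,\eta\sigma_n)$ whenever $|u|>\eta\sigma_n$. So the array $\Delta_k/\sigma_n$ satisfies the Lindeberg condition, and the martingale CLT yields \eqref{eq:clt}. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:cent}}

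Let $\bi$ be the vector of $n$ ones, $\bH=\bI-\bi\bi^\top/n$ and $\bar\bx=\bX\bi/n$. Then $\hat\bR_c$ is the correlation matrix obtained from $n^{-1}\bA\bX\bH\bX^\top\bA^\top$. The diagonal entries of the latter are $1+T_i-Z_i^2$, where $Z_i=\ba_i^\top\bar\bx$.

Start the Gram--Schmidt recursion at $\bP_1=\bH$, so that now $m_k=n-k$. Then \eqref{eq:decomp} holds for $\hat\bR_c$ with $T_i-Z_i^2$ in place of $T_i$. The proofs of Lemma~\ref{lem:key}, \eqref{eq:U} and \eqref{eq:clt} used the choice of $\bP_1$ only through $d_1=1/n$, \eqref{eq:dich} and the first line of \eqref{eq:sums}. These remain true, so \eqref{eq:U} and \eqref{eq:clt} hold with the new $m_k$ and the same $\sigma_n$. Statement \eqref{eq:T} is unchanged.

The sum $\sum_iZ_i^2=\bar\bx^\top\bB\bar\bx$ is a quadratic form in the entries of $\bX$. Its matrix $n^{-2}\bi\bi^\top\otimes\bB$ has trace $p/n$ and squared Frobenius norm $O(1/n)$. By Lemma~\ref{lem:mom}, $\sum_iZ_i^2=p/n+o_\P(1)$ and $\E Z_i^4\le Kn^{-2}$. The last bound and \eqref{eq:small} show that $\max_i(|T_i|+Z_i^2)\cip0$. By the mean value theorem,
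\[
\sum_{i=1}^p\log(1+T_i-Z_i^2)=\sum_{i=1}^p\log(1+T_i)-\frac pn+o_\P(1).
\]
The resulting extra term $p/n$ in \eqref{eq:decomp} is absorbed by
\[
\sum_{k=1}^p\log\frac{m_k}n+\frac pn=\sum_{k=1}^p\log\frac{m_k}{n-1}+o(1).
\]
Applying \eqref{eq:sums} with $n-1$ in place of $n$, we arrive at $\log\det\hat\bR_c-\tilde\mu_n=\sum_kU_k-\sum_iT_i+o_\P(\sigma_n)$, and \eqref{eq:clt} finishes the proof. \qed

\section{Auxiliary results}\label{sec:aux}

In this section $\bz=(z_1,\ldots,z_N)^\top$ consists of independent copies of $x$. The matrices $\bM,\bM'$ are deterministic and symmetric, $\bw$ is a deterministic vector, and $q(\bM)=\bz^\top\bM\bz-\tr\bM$. We use the following classical theorems.

\begin{itemize}
\item {\it Burkholder's inequality} \citep[Theorem~2.10]{hh}. Martingale differences $\xi_j$ satisfy $\E(\sum_j\xi_j)^4\le c\,\E(\sum_j\xi_j^2)^2$ with an absolute constant $c$. By Minkowski's inequality, $\norm{\sum_j\xi_j}_{L^4}^2\le\sqrt c\,\sum_j\norm{\xi_j}_{L^4}^2$.
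\item {\it The Berry--Esseen inequality} \citep[Section~XVI.5]{feller}. If $\norm{\bw}=1$, the distribution function of $\bw^\top\bz$ differs from the standard normal one by at most $6\,\E|x|^3\sum_j|w_j|^3$.
\item {\it The martingale CLT} \citep[Theorem~35.12]{bill}. For each $n$ let $(\xi_{nk})_k$ be square integrable martingale differences. If $\sum_k\E_{k-1}\xi_{nk}^2\cip1$ and $\sum_k\E[\xi_{nk}^2;|\xi_{nk}|>\eta]\to0$ for every $\eta>0$, then $\sum_k\xi_{nk}\cid\mathcal N(0,1)$.
\end{itemize}

The first lemma is standard.

\begin{lemma}\label{lem:mom}
We have
\begin{gather*}
\E[q(\bM)q(\bM')]=2\tr(\bM\bM')+\kappa\sum_jM_{jj}M'_{jj},\qquad
\E[q(\bM)\,\bw^\top\bz]=\E x^3\sum_jM_{jj}w_j,\\
\E(\bw^\top\bz)^4=3\norm{\bw}^4+\kappa\sum_jw_j^4\le K\norm{\bw}^4 .
\end{gather*}
\end{lemma}

\begin{proof}
Write $q(\bM)=\sum_jM_{jj}(z_j^2-1)+2\sum_{i<j}M_{ij}z_iz_j$. The variables $z_j^2-1$ and $z_iz_j$, $i<j$, are pairwise orthogonal, with second moments $\kappa+2$ and $1$. Among them only $z_j^2-1$ can be correlated with $z_j$, and this covariance is $\E x^3$. This gives the first two identities. The third is the first with $\bM=\bM'=\bw\bw^\top$.
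\end{proof}

The second lemma treats the diagonal and off-diagonal parts of a quadratic form separately, as in \citet{bpz}. It makes a truncation of $\bX$ unnecessary.

\begin{lemma}\label{lem:phi}
For every $\eps>0$ there is a constant $K_\eps$, independent of $N$ and $\bM$, such that
\[
\E\phi(q(\bM))\le K_\eps\norm{\bM}_F^3+\eps\sum_jM_{jj}^2 .
\]
\end{lemma}

\begin{proof}
Choose $L$ with $\E[x^4;|x|>L]\le\eps/8$. Write $z_j^2-1=g_j+h_j$, where $g_j$ and $h_j$ are the centered versions of $z_j^21_{\{|z_j|\le L\}}$ and $z_j^21_{\{|z_j|>L\}}$. Then $q(\bM)=V+W$ with
\[
V=\sum_j\Big(M_{jj}g_j+2z_j\sum_{i<j}M_{ij}z_i\Big),\qquad W=\sum_jM_{jj}h_j .
\]
By the choice of $L$, $\E W^2\le(\eps/8)\sum_jM_{jj}^2$. The summands of $V$ are martingale differences. By $|g_j|\le L^2$ and Lemma~\ref{lem:mom}, the $j$th one has squared $L^4$ norm at most $K_\eps\sum_{i\le j}M_{ij}^2$. Burkholder's inequality gives $\norm{V}_{L^4}\le K_\eps\norm{\bM}_F$. Finally, $\phi(V+W)\le8|V|^3+8W^2$ by \eqref{eq:phi}.
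\end{proof}

\begin{lemma}\label{lem:taylor}
For each $n$ let $(\xi_k)$ be a finite sequence of square integrable variables adapted to a filtration with conditional expectations $\E_k$. Put $s_n=\sum_k\E\phi(\xi_k)$.

{\rm(a)} We have $\E\big|\sum_k(\xi_k^2-\E_{k-1}\xi_k^2)\big|\le\sqrt{s_n}+2s_n$.

{\rm(b)} If $s_n\to0$, then $\max_k|\xi_k|\cip0$ and $\sum_k\big(\log(1+\xi_k)-\xi_k+\frac12\xi_k^2\big)\cip0$.
\end{lemma}

\begin{proof}
(a) Split $\xi_k^2$ according to whether $|\xi_k|\le1$. The part with $|\xi_k|\le1$ has second moment at most $\E\phi(\xi_k)$. By orthogonality of martingale differences, it contributes at most $\sqrt{s_n}$. The other part has first moment at most $\E\phi(\xi_k)$ and contributes at most $2s_n$.

(b) For $\eta>0$, Markov's inequality gives $\P(\max_k|\xi_k|>\eta)\le s_n/\phi(\eta)$. If $|u|\le1/2$, then $|\log(1+u)-u+u^2/2|\le\phi(u)$. So, with probability tending to one, the sum is bounded in absolute value by $\sum_k\phi(\xi_k)$, whose mean is $s_n$.
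\end{proof}

\end{document}
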